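\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Sums of Hecke Eigenvalues]{\bf Sums of Hecke Eigenvalues:\\ A New Upper Bound and the Eighth Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized Hecke eigenvalues of a holomorphic cusp form, summed up to $x$, are $O(x^{1/3}(\log x)^{8/(9\pi)-1})$, with an analogue for $L$-functions of every degree. We also prove the asymptotic formula for the eighth moment of this sum.
\end{abstract}

\maketitle

\section{History and Introduction}

The subject of this paper is the sum
\begin{equation}\label{defS}
S(x) \stackrel{\mathrm{def}}{=} \sum_{n \leq x} \lambda(n).
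\end{equation}
Here
\[ f(z) = \sum_{n=1}^{\infty} \lambda(n) n^{\frac{k-1}{2}} e(nz), \qquad \lambda(1)=1, \]
is a fixed cuspidal Hecke eigenform of weight $k$ for $SL_2(\mathbb{Z})$. The function $\lambda(n)$ is real and multiplicative. The theorem of Deligne \cite{De} and the Rankin--Selberg method give, respectively,
\begin{equation}\label{DRS}
|\lambda(n)| \leq \tau(n) \qquad \mbox{and} \qquad \sum_{n \leq x} \lambda(n)^2 \ll x,
\end{equation}
where $\tau(n)$ is the divisor function.

Two questions about $S(x)$ have a long history. The first is its order of magnitude, which is conjectured to be $O(x^{1/4+\epsilon})$. An argument of Walfisz \cite{Wa} from 1933, combined with Deligne's bound, gives $O(x^{1/3+\epsilon})$. Subsequent progress has been in the exponent $\gamma$ of
\begin{equation}\label{shape}
S(x) \ll x^{1/3} (\log x)^{-\gamma}.
\end{equation}
Hafner and Ivi\'c \cite{HI} obtained $\gamma=0$, Rankin \cite{Ra} obtained $\gamma=0.065\ldots$, and Wu \cite{Wu} obtained $\gamma = 0.118\ldots$. The last two savings come from the smallness of $|\lambda(n)|$ on average. The Sato--Tate law, now a theorem \cite{BGHT}, takes that approach to its limit,
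\[ \gamma = 1-\frac{8}{3\pi} = 0.151\ldots. \]
For an $L$-function of degree $d$, the counterpart of $1/3$ is Landau's exponent $(d-1)/(d+1)$; see \cite{CN,FI}. Savings of Rankin's kind for symmetric power $L$-functions are due to Tang and Wu \cite{TW}.

The second question concerns the moments $\int_1^X S(x)^r \dif x$. The mean square is classical. Cai \cite{Ca} found asymptotic formulas for $r=3,4$, and Zhai \cite{Zhai} did so for all $r \leq 7$. For $r=8$ only Ivi\'c's upper bound $O(X^{3+\epsilon})$ in \cite{Iv} has been available. This moment is the critical one: a single value of $S(x)$ of order $x^{1/3}$ would contribute as much as the expected main term.

We take up both questions. Voronoi's formula relates $S(x)$ to the sums
\begin{equation}\label{dual}
\sum_{N<n\leq 2N} \lambda(n) e(2\sqrt{nx}),
\end{equation}
and the decisive length is $N \approx x^{1/3}$, where the phase has size $N^2$. Jutila's transformation method \cite{Ju} gives a power saving for phases of size below $N^{3/2}$, and Holowinsky, Munshi and Qi \cite{HMQ} extended this to $N^{1.636\ldots}$. Neither range contains $N^2$, and the proofs of \eqref{shape} cited above use no cancellation in \eqref{dual}. We obtain cancellation from the multiplicativity of $\lambda(n)$. The following is our first result.

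\begin{theorem}\label{thmS}
For $x \geq 2$, we have
\[ S(x) \ll x^{1/3} (\log x)^{\frac{8}{9\pi}-1}, \]
with an implied constant depending on $f$. Thus \eqref{shape} holds with $\gamma=0.717\ldots$.
\end{theorem}

This is a special case of a general theorem. Let $L(s)=\sum a(n)n^{-s}$ satisfy the following two conditions.
\begin{itemize}
\item[(i)] The function $a(n)$ is multiplicative, and $|a(n)| \leq \tau(n)^B$ for some fixed positive integer $B$.
\item[(ii)] The function $L(s)$ is entire of finite order, and
\[ \Lambda(s) = \Big(\frac{q}{\pi^d}\Big)^{s/2} \prod_{j=1}^d \Gamma\Big(\frac{s+\kappa_j}{2}\Big) L(s) \quad \mbox{satisfies} \quad \Lambda(s) = \omega\, \overline{\Lambda(1-\bar s)}, \]
where $d \geq 2$, $q>0$, $\kappa_j \geq 0$ and $|\omega|=1$.
\end{itemize}
Put
\[ A(x) = \sum_{n \leq x} a(n) \qquad \mbox{and} \qquad E(x) = \exp\Big( \sum_{p \leq x} \frac{|a(p)|}{p} \Big). \]

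\begin{theorem}\label{thmA}
Under {\rm (i)} and {\rm (ii)}, we have for $x \geq 2$
\[ A(x) \ll \frac{(xE(x))^{\frac{d-1}{d+1}}}{\log x}, \]
with an implied constant depending on $L(s)$.
\end{theorem}

Let $\lambda_m(n)$ be the $n$-th coefficient of $L(s,\mathrm{sym}^m f)$, and set
\[ \mu_m = \frac{2}{\pi} \int_0^{\pi} |\sin (m+1)\vartheta| \sin \vartheta \dif \vartheta, \qquad \mbox{so that} \quad \mu_1 = \frac{8}{3\pi}, \quad \mu_2 = \frac{3\sqrt3}{2\pi}. \]

\begin{corollary}\label{corsym}
For every fixed $m \geq 1$ and all $x\geq2$, we have
\[ \sum_{n \leq x} \lambda_m(n) \ll x^{\frac{m}{m+2}} (\log x)^{\frac{m}{m+2}\mu_m-1}. \]
\end{corollary}

Estimation by absolute values gives $(\log x)^{\mu_m-1}$ here. For the symmetric square, for instance, the exponent of the logarithm drops from $-0.173\ldots$ to $-0.586\ldots$.

Our last theorem settles the eighth moment.

\begin{theorem}\label{thm8}
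For $X \geq 2$, we have
\[ \int_1^X S(x)^8 \dif x = \frac{c_8}{3} X^3 + O\Big( \frac{X^3}{(\log X)^4} \Big), \]
where $c_8>0$ is given by the absolutely convergent series \eqref{cr}, and the implied constant depends on $f$.
\end{theorem}

The saving of one logarithm in an exponential sum with multiplicative coefficients goes back to Montgomery and Vaughan \cite{MV2}, who treated linear phases. Polynomial phases are considered by Bordignon, Bortolotto and Kerr \cite{BBK}. Bilinear forms in $\lambda(mn)e(\alpha\sqrt{mn})$ with $\alpha$ fixed were estimated by Zhao \cite{Zh}, by separating the variables through multiplicativity and applying Cauchy's inequality. We need a version of that step in which $\alpha$ grows and no logarithm is lost. Theorem~\ref{thm8} combines Theorem~\ref{thmS} with a sharpened form of Ivi\'c's large value estimate \cite{Iv}. The passage from large values to moments follows Heath-Brown \cite{HB} and Zhai \cite{Zhai}.

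\medskip
We use the following notation.

\noindent $e(z)=\exp(2\pi i z)$, and $n \sim N$ means $N \leq n<2N$. \newline
$p$ is always a prime, and $P(n)$ is the largest prime factor of $n$, with $P(1)=1$. \newline
$\epsilon$ is a small positive number and $C$ a positive constant; both may change from line to line. \newline
Implied constants may depend on $f$, $L(s)$, $\epsilon$ and any parameter described as fixed.

\section{Preliminary Lemmas}

We collect here the known results on which the proofs rest. The first three are arithmetic.

\begin{lemma}\label{divisor}
For a fixed positive integer $r$ and $x \geq 1$, we have
\[ \sum_{n \leq x} \tau(n)^r \ll x(\log 2x)^{2^r-1}. \]
For $x \geq z \geq 2$, the number of $n \leq x$ with $P(n) \leq z$ is $O\big(x \exp(-\frac{\log x}{2\log z})\big)$.
\end{lemma}
\begin{proof} See \cite[(1.80)]{IK} and \cite[Chapter III.5, Theorem 1]{Te}. \end{proof}

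\begin{lemma}[Shiu]\label{shiu}
If $a(n)$ satisfies {\rm (i)}, $x\geq2$ and $x^{\epsilon} \leq H \leq x$, then
\[ \sum_{x<n \leq x+H} |a(n)| \ll \frac{H E(x)}{\log x}. \]
\end{lemma}
\begin{proof} Apply \cite[Theorem 1]{Sh} to $|a(n)|$. \end{proof}

\begin{lemma}\label{satotate}
For fixed $m \geq 1$ and $x \geq 3$, we have
\[ \sum_{p \leq x} \frac{|\lambda_m(p)|}{p} = \mu_m \log\log x + O(1). \]
\end{lemma}
\begin{proof} Write $\lambda(p)=2\cos\vartheta_p$, so that $\lambda_m(p)=\sin((m+1)\vartheta_p)/\sin\vartheta_p$. Thorner \cite{Th} proved that, uniformly for intervals $I \subseteq [0,\pi]$,
\[ \frac{\#\{p \leq x: \vartheta_p \in I\}}{\pi(x)} = \frac{2}{\pi}\int_I \sin^2\vartheta \dif\vartheta + O\Big(\frac{\log\log x}{\sqrt{\log x}}\Big). \]
The function $|\sin((m+1)\vartheta)/\sin\vartheta|$ has bounded variation. Hence the mean of $|\lambda_m(p)|$ over $p \leq x$ is $\mu_m$, with an error of the same order. Partial summation gives the lemma. \end{proof}

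Next we record van der Corput's estimate and Selberg's upper bound sieve.

\begin{lemma}\label{vdc}
Fix $0<\theta<1$ and an exponent pair $(\alpha,\beta)$. If $V \geq 1$, $Z \neq 0$ is real and $I \subseteq [V,2V]$ is an interval, then
\[ \sum_{l \in I} e\big(Z(l/V)^{\theta}\big) \ll \Big(\frac{|Z|}{V}\Big)^{\alpha}V^{\beta} + \frac{V}{|Z|}. \]
One may take $(\alpha,\beta)=(2/9,11/18)$. Moreover, for each fixed positive integer $J$ there is $\eta_0=\eta_0(J)>0$ such that the sum is $O(V^{1-\eta_0}+V/|Z|)$ whenever $|Z| \leq V^J$.
\end{lemma}
\begin{proof} See \cite[Chapter 3]{GK}. For the last assertion, use the exponent pair $(\eta_0,1-J\eta_0)$ with $\eta_0=1/(2^{J+1}-2)$. \end{proof}

\begin{lemma}\label{selberg}
For $D \geq 2$ there are real numbers $\varrho_b$, supported on $b \leq D$, such that $\varrho_1=1$, $|\varrho_b| \leq 1$ and, for all $V\geq1$,
\[ \sum_{l \sim V} \Big( \sum_{b | l} \varrho_b \Big)^2 \ll \frac{V}{\log D} + D^2. \]
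\end{lemma}
\begin{proof} These are the weights of the $\Lambda^2$-sieve for an interval; see \cite[Chapter 6]{IK}. \end{proof}

Finally, we need an oscillatory integral and a mean value theorem.

\begin{lemma}[Stationary Phase]\label{statphase}
Let $T \geq 1$ and $t_0>0$. Let $g$ be smooth and supported in $[T/2,2T]$, with $g^{(j)} \ll_j GT^{-j}$ for all $j \geq 0$. Put
\[ I = \int_0^{\infty} g(t) \exp\Big( idt\Big(1+\log\frac{t_0}{t}\Big) \Big) \dif t. \]
If $t_0 \notin [T/4,4T]$, then $I \ll_j GT^{-j}$ for every $j$. Otherwise,
\[ I = \Big(\frac{2\pi t_0}{d}\Big)^{1/2} e^{i(dt_0-\pi/4)} g(t_0) + O(GT^{-1/2}). \]
\end{lemma}
\begin{proof} The phase has derivative $d\log(t_0/t)$, and its $j$-th derivative is $O(T^{1-j})$ for $j \geq 2$. In the first case the first derivative is bounded away from zero, and we integrate by parts repeatedly. In the second case we substitute $t=Tv$ and apply \cite[Theorem 7.7.5]{Ho}. \end{proof}

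\begin{lemma}[Large Sieve]\label{largesieve}
For $N,Y \geq 1$ and any complex numbers $b_n$, we have
\[ \int_Y^{2Y} \Big| \sum_{N<n \leq 2N} b_n e(2y\sqrt n) \Big|^2 \dif y \ll (Y+\sqrt N) \sum_{N<n \leq 2N} |b_n|^2. \]
\end{lemma}
\begin{proof} The frequencies are spaced by $\gg N^{-1/2}$, so this follows from \cite{MV1}. \end{proof}

\section{Partition by the Largest Prime Factor}

This section and the next are devoted to the following estimate.

\begin{proposition}\label{expsum}
Fix $0<\theta<1$ and a positive integer $J$, and let $a(n)$ satisfy {\rm (i)}. If $2 \leq N \leq N' \leq 2N$ and $Z$ is real with $N^{1/J} \leq |Z| \leq N^J$, then
\begin{equation}\label{Sigma}
\Sigma \stackrel{\mathrm{def}}{=} \sum_{N<n \leq N'} a(n) e\big(Z(n/N)^{\theta}\big) \ll \frac{N}{\log N}.
\end{equation}
\end{proposition}

We may assume that $N$ is large. Put $z=\exp(\sqrt{\log N})$.

\begin{lemma}\label{partition}
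We have $\Sigma=\Sigma_1+\Sigma_2+O(Nz^{-1/5})$, where
\[ \Sigma_1 = \sum_{\substack{N<mp \leq N' \\ z<p \leq \sqrt{2N} \\ P(m)<p}} a(m)a(p) e\big(Z(mp/N)^{\theta}\big), \qquad
\Sigma_2 = \sum_{\substack{N<mp \leq N' \\ p>\sqrt{2N}}} a(m)a(p) e\big(Z(mp/N)^{\theta}\big). \]
\end{lemma}
\begin{proof} Discard the integers $n$ for which $P(n) \leq z$ or $P(n)^2 | n$. By Lemma~\ref{divisor}, their number is
\[ \ll Nz^{-1/2} + \sum_{p>z} \frac{N}{p^2} \ll Nz^{-1/2}. \]
By Cauchy's inequality and the same lemma, they contribute $O(Nz^{-1/4}(\log N)^C)$.

Every remaining $n$ is uniquely of the form $mp$ with $p>z$ and $P(m)<p$, and then $a(n)=a(m)a(p)$. When $p>\sqrt{2N}$, the condition $P(m)<p$ may be dropped, because $m \leq 2N/p<p$. \end{proof}

\section{Estimation of the Bilinear Forms}

The shorter variable is $p$ in $\Sigma_1$ and $m$ in $\Sigma_2$. The following lemma serves for both sums. It is important that the logarithm it loses involves only the length of the shorter variable.

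\begin{lemma}\label{bilinear}
There is $\eta=\eta(J)>0$ with the following property. Suppose that $1 \leq K \leq \sqrt{2N}$ and $N/4 \leq KV \leq 2N$. For complex numbers $\alpha_r$, put
\[ \mathcal{M}(l) = \max_I \Big| \sum_{r \in I} \alpha_r e\big(Z(rl/N)^{\theta}\big) \Big|, \]
the maximum being over intervals $I \subseteq [K,2K)$. Then
\begin{equation}\label{bil1}
\sum_{l \sim V} \mathcal{M}(l)^2 \ll V \big(1+KN^{-\eta}\big) (\log 2K)^2 \sum_{r \sim K} |\alpha_r|^2
\end{equation}
and
\begin{equation}\label{bil2}
\sum_{p \sim V} \mathcal{M}(p)^2 \ll V \Big(\frac{1}{\log N}+KN^{-\eta}\Big) (\log 2K)^2 \sum_{r \sim K} |\alpha_r|^2.
\end{equation}
\end{lemma}
\begin{proof} Detecting the condition $r \in I$ by additive characters gives
\[ \mathcal{M}(l) \leq \int_{-1/2}^{1/2} \min\Big(2K,\frac{1}{|\xi|}\Big) \Big| \sum_{r \sim K} \alpha_r e(r\xi) e\big(Z(rl/N)^{\theta}\big) \Big| \dif\xi. \]
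The integral of $\min(2K,1/|\xi|)$ is $O(\log 2K)$, and $e(r\xi)$ can be absorbed into $\alpha_r$. By Cauchy's inequality, it suffices to prove both bounds for the single interval $I=[K,2K)$ and without the factor $(\log 2K)^2$.

Let $\eta_0=\eta_0(5J)$ be as in Lemma~\ref{vdc}, and set
\[ \eta=\tfrac{1}{10}\min(1/J,\eta_0), \qquad D=N^{\eta}. \]
For \eqref{bil2}, let $\nu(l)=(\sum_{b|l}\varrho_b)^2$ be the weight of Lemma~\ref{selberg}. Since $V \geq \sqrt N/6>D$, we have $\nu(p)=1$ for $p \sim V$. For \eqref{bil1}, let $\nu(l)=1$, which is a weight of the same shape. In both cases we must bound
\begin{equation}\label{opened}
\sum_{l \sim V} \nu(l) \Big| \sum_{r \sim K} \alpha_r e\big(Z(rl/N)^{\theta}\big) \Big|^2 = \sum_{r,r' \sim K} \alpha_r \overline{\alpha_{r'}}\, \mathcal{G}(r,r'),
\end{equation}
where
\[ \mathcal{G}(r,r') = \sum_{l \sim V} \nu(l) e\big(Z'(l/V)^{\theta}\big), \qquad Z' = Z(V/N)^{\theta}(r^{\theta}-r'^{\theta}). \]
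The diagonal entry $\mathcal{G}(r,r)$ is $O(V)$ in the case of \eqref{bil1}, and $O(V/\log N)$ in the case of \eqref{bil2}.

Suppose that $r \neq r'$. Then $|Z'| \asymp |Z||r-r'|/K$. Expanding $\nu(l)$ leaves at most $D^2$ sums, each over the multiples $l=bl'$ of an integer $b \leq D^2$. Here $l' \sim V/b$, and $V/b \geq N^{1/4}$, so that $|Z'| \leq (V/b)^{5J}$. Lemma~\ref{vdc} therefore gives
\[ \mathcal{G}(r,r') \ll D^2 \Big( V^{1-\eta_0} + \frac{KV}{|Z||r-r'|} \Big). \]
Consequently,
\[ \sum_{r' \neq r} |\mathcal{G}(r,r')| \ll KVN^{2\eta}\big(N^{-\eta_0/2}+N^{-1/J}\log N\big) \ll KVN^{-\eta}. \]
We finish by using $2|\alpha_r\alpha_{r'}| \leq |\alpha_r|^2+|\alpha_{r'}|^2$ in \eqref{opened}. \end{proof}

\begin{lemma}\label{sigma1}
We have $\Sigma_1 \ll Nz^{-1/3}$.
\end{lemma}
\begin{proof} Split the sum into blocks $p \sim K$, $m \sim V$, with $K$ and $V$ powers of $2$. There are $O(\log N)$ non-empty blocks, and each has $z/2<K \leq \sqrt{2N}$ and $N/4 \leq KV \leq 2N$. For a given $m$, the conditions on $p$ amount to
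\[ \max\big(z,P(m),N/m\big) < p \leq \min\big(\sqrt{2N},N'/m\big), \]
so $p$ runs over the primes of an interval. Take $\alpha_r=a(r)$ if $r$ is prime and $\alpha_r=0$ otherwise. By Cauchy's inequality, Lemma~\ref{divisor} and \eqref{bil1}, the block is at most
\[ \Big( \sum_{m \sim V} |a(m)|^2 \Big)^{1/2} \Big( \sum_{m \sim V} \mathcal{M}(m)^2 \Big)^{1/2} \ll N(\log N)^C \big( K^{-1/2}+N^{-\eta/2} \big). \]
Since $K>z/2$, the lemma follows. \end{proof}

\begin{lemma}\label{sigma2}
We have $\Sigma_2 \ll N/\log N$.
\end{lemma}
\begin{proof} This time we use blocks $m \sim K$, $p \sim V$. A non-empty block has $1 \leq K \leq \sqrt{2N}$ and $N/4 \leq KV \leq 2N$, so each $K$ occurs with $O(1)$ values of $V$. For a given $p$, the variable $m$ runs over an interval. Take $\alpha_r=a(r)$. Chebyshev's bound gives $\sum_{p \sim V}|a(p)|^2 \ll V/\log N$. By Cauchy's inequality, Lemma~\ref{divisor} and \eqref{bil2}, the block is
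\begin{equation}\label{block}
\ll \frac{N}{\log N} \cdot \frac{(\log 2K)^C}{K^{1/2}} + N^{1-\eta/3}.
\end{equation}
The sum of $K^{-1/2}(\log 2K)^C$ over the powers of $2$ converges, and there are $O(\log N)$ blocks. \end{proof}

Lemmas~\ref{partition}, \ref{sigma1} and \ref{sigma2} together prove Proposition~\ref{expsum}.

\section{The Dual Sums}

Let $L(s)$ satisfy (i) and (ii), and let $x$ be large. Fix a smooth function $\phi \geq 0$, supported in $[0,1]$ and with integral $1$. For $2 \leq U \leq x$, put
\[ A_U(x) = \int_0^1 \phi(u) A(xe^{u/U}) \dif u, \qquad \Phi(s) = \int_0^1 \phi(u) e^{us} \dif u. \]
The function $\Phi$ and all its derivatives decay faster than any power in vertical strips, and $\Phi(0)=1$. By Lemma~\ref{shiu},
\begin{equation}\label{unsmooth}
|A(x)-A_U(x)| \leq \sum_{x<n \leq x+2x/U} |a(n)| \ll \frac{xE(x)}{U\log x} \qquad \mbox{if} \; U \leq x^{1-\epsilon}.
\end{equation}

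The next lemma is a smoothed version of the classical Voronoi formula (compare \cite{CN,FI}). We include the proof, since we need uniformity in $U$.

\begin{lemma}\label{voronoi}
Let $Q=q(2\pi)^{-d}$ and $t_n=(nx/Q)^{1/d}$. There are constants $C_{\pm}$, depending only on the functional equation, such that for $2 \leq U \leq x$
\[ A_U(x) = \sum_{\pm} C_{\pm} \sum_{n=1}^{\infty} \frac{\overline{a(n)}}{n}\, t_n^{\frac{d-1}{2}}\, \Phi\Big(\frac{\pm it_n}{U}\Big) e^{\pm idt_n} + O\big(x^{\epsilon}U^{\frac{d-2}{2}}\big). \]
\end{lemma}
\begin{proof} By Mellin inversion,
\[ A_U(x) = \frac{1}{2\pi i} \int_{(2)} L(s) x^s \Phi(s/U) \frac{\dif s}{s}. \]
The Phragm\'en--Lindel\"of principle shows that $L(s)$ has polynomial growth in vertical strips. We may therefore move to the line $s=-\epsilon+it$, collecting the residue $L(0)=O(1)$. On that line, (ii) gives
\[ L(s)=\chi(s)\sum_{n=1}^{\infty} \overline{a(n)}\,n^{s-1}, \]
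where $\chi(s)$ is $\omega$ times the quotient of the gamma and conductor factors. The series converges absolutely.

Choose a smooth $\rho \geq 0$, supported in $[1/2,2]$, such that $\sum_T \rho(t/T)=1$ for $t \geq 2$, where $T$ runs over $2,4,8,\ldots$. Inserting the weight $\sum_T\rho(|t|/T)$ changes the integral by $O(1)$. We treat $t>0$; the half-line $t<0$ yields the terms with the minus sign in the same way.

Put $\omega_+=\omega\prod_j e^{i\pi(1-2\kappa_j)/4}$. For $t \geq 1$, Stirling's formula gives
\[ \chi(-\epsilon+it) = \omega_+ (Qt^d)^{\frac12+\epsilon-it} e^{idt} \big(1+O(t^{-1})\big). \]
We also have
\[ \frac{\Phi(s/U)}{s} = \frac{\Phi(it/U)}{it} + O\Big( \frac1t \Big(\frac1t+\frac1U\Big) \Big(1+\frac tU\Big)^{-d} \Big). \]
The two error terms contribute $O(U^{d/2-1+d\epsilon})$ to the integral. Since $nx=Qt_n^d$, what remains is
\[ \frac{\omega_+ Q^{1/2}}{2\pi i} \sum_T \sum_{n=1}^{\infty} \frac{\overline{a(n)}}{n} \int_0^{\infty} \rho\Big(\frac tT\Big) t^{\frac d2-1} \Big(\frac{t}{t_n}\Big)^{d\epsilon} \Phi\Big(\frac{it}{U}\Big) \exp\Big( idt\Big(1+\log\frac{t_n}{t}\Big) \Big) \dif t. \]

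Apply Lemma~\ref{statphase} with $t_0=t_n$ and $G=T^{d/2-1}(T/t_n)^{d\epsilon}(1+T/U)^{-d}$. If $t_n \notin [T/4,4T]$, the integral is $O(T^{-1}n^{-\epsilon})$, and these terms total $O(1)$. For the remaining terms, the errors total
\[ \ll \sum_T T^{\frac{d-3}{2}+\epsilon} (1+T/U)^{-d} \ll U^{\frac{d-2}{2}}. \]
Summing the main terms over $T$ removes $\rho$, since $t_n \geq 2$. This gives the lemma, with
\begin{equation}\label{Cplus}
C_+ = \frac{\omega_+ Q^{1/2}}{2\pi i} \Big(\frac{2\pi}{d}\Big)^{1/2} e^{-i\pi/4}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}] By (i), we have $1 \leq E(x) \ll (\log x)^C$. Choose
\[ U = (xE(x))^{\frac{2}{d+1}}, \qquad \mbox{so that} \qquad \frac{xE(x)}{U} = U^{\frac{d-1}{2}} = (xE(x))^{\frac{d-1}{d+1}}. \]
In view of \eqref{unsmooth}, it suffices to show that
\begin{equation}\label{goal}
A_U(x) \ll U^{\frac{d-1}{2}}/\log x.
\end{equation}
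The error term in Lemma~\ref{voronoi} is acceptable. The terms with $n \leq x^{1/4}$ contribute $O(x^{5(d-1)/(8d)+\epsilon})$ trivially. This is also acceptable, because $5/(8d)<1/(d+1)$ for $d \geq 2$. For $n>x^d$ we have $t_n/U \gg n^{1/d^2}$, so these terms contribute $O(1)$ by the decay of $\Phi$.

Divide the remaining range into intervals $(N,N']$, with $N=2^jx^{1/4}$ and $N' \leq 2N$. Write $T=(Nx/Q)^{1/d}$. On such an interval, the function
\[ n \mapsto n^{-1}t_n^{\frac{d-1}{2}}\Phi(\pm it_n/U) \]
has supremum and total variation $O(N^{-1}T^{(d-1)/2}(1+T/U)^{-d})$. Moreover,
\[ e^{\pm idt_n} = e\big(Z(n/N)^{1/d}\big) \qquad \mbox{with} \qquad Z = \pm\frac{dT}{2\pi}. \]
As $x$ is large and $x \leq N^4$, we have $N^{1/d} \leq |Z| \leq N^3$. Proposition~\ref{expsum} thus applies to $\overline{a(n)}$ with $\theta=1/d$ and $J=d+1$. By partial summation, the interval contributes
\[ \ll \frac{T^{\frac{d-1}{2}}}{\log x} \Big(1+\frac TU\Big)^{-d}. \]
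The values of $T$ form a geometric progression of ratio $2^{1/d}$, and summing over them gives \eqref{goal}. \end{proof}

\begin{proof}[Proof of Corollary~\ref{corsym} and Theorem~\ref{thmS}] Deligne's theorem shows that $\lambda_m(n)$ satisfies (i) with $B=m$. Newton and Thorne \cite{NT} proved that $\mathrm{sym}^m f$ is a cuspidal automorphic representation of $GL(m+1)$. Hence (ii) holds with $d=m+1$ and $q=1$; the gamma factors are listed in \cite{CM}. Lemma~\ref{satotate} gives $E(x) \asymp (\log x)^{\mu_m}$, and the corollary follows from Theorem~\ref{thmA}. Theorem~\ref{thmS} is the case $m=1$. \end{proof}

\section{The Eighth Moment}

Let $Y$ be large and put $M=Y^{1/100000}$. For $Y \leq y \leq 2Y$, define
\[ F(y) = y^{-1/2}S(y^2), \qquad G(y) = \frac{1}{\pi\sqrt2} \sum_{n \leq M} \frac{\lambda(n)}{n^{3/4}} \cos\Big(4\pi y\sqrt n-\frac{\pi}{4}\Big), \]
and $R(y)=F(y)-G(y)$. The main term comes from $G$. Set
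\begin{equation}\label{cr}
c_r = \frac{1}{(2\sqrt2\,\pi)^r} \sum_{\sigma_1,\ldots,\sigma_r=\pm1} e\Big(-\frac{\sigma_1+\cdots+\sigma_r}{8}\Big) \sum_{\substack{n_1,\ldots,n_r \geq 1 \\ \sigma_1\sqrt{n_1}+\cdots+\sigma_r\sqrt{n_r}=0}} \; \prod_{j=1}^r \frac{\lambda(n_j)}{n_j^{3/4}}.
\end{equation}

\begin{lemma}\label{momG}
For $r \in \{2,8,14\}$, the series \eqref{cr} converges absolutely, $c_r>0$, and
\[ \int_Y^{2Y} y^5 G(y)^r \dif y = c_r \int_Y^{2Y} y^5 \dif y + O(Y^6M^{-1/8}). \]
\end{lemma}
\begin{proof} Write $n_j=q_jm_j^2$ with $q_j$ square-free. The square roots of distinct square-free numbers are linearly independent over $\mathbb{Q}$. So in every term of \eqref{cr}, each value taken by the $q_j$ is taken at least twice. Since $\sum_q q^{-5/4+\epsilon}$ and $\sum_m m^{-5/4+\epsilon}$ converge, the series \eqref{cr} converges absolutely even when $3/4$ is replaced by $5/8$. In particular, the terms with some $n_j>M$ total $O(M^{-1/8})$.

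Now expand $G(y)^r$. The terms with $\xi=\sum_j\sigma_j\sqrt{n_j}=0$ give the stated main term and error. If $\xi \neq 0$, then $\xi$ is an algebraic integer of degree at most $2^{14}$ whose conjugates are $O(\sqrt M)$, so $|\xi| \gg M^{-8192}$. By partial integration and \eqref{DRS}, these terms contribute $O(Y^5M^{8200})$, which is acceptable.

Finally, $c_2=(2\pi)^{-2}\sum\lambda(n)^2n^{-3/2}>0$. H\"older's inequality, with $Y \to \infty$, gives $c_r \geq c_2^{r/2}$. \end{proof}

We turn to $R(y)$. For $a(n)=\lambda(n)$ we have $d=2$, $q=1$, $\omega=i^k$ and $\kappa_j=(k \pm 1)/2$. Thus $\omega_+=i$ and $t_n=2\pi\sqrt{nx}$. Also $C_-=\overline{C_+}$, and $E(x) \ll \log x$ by Lemma~\ref{satotate}. Let $Y^{-3/4} \leq h \leq 1$, and apply \eqref{unsmooth}, Lemma~\ref{voronoi} and \eqref{Cplus} with $x=y^2$ and $U=y/h$. We obtain, uniformly in $h$,
\[ F(y) = \frac{1}{\pi\sqrt2}\, \Re \sum_{n=1}^{\infty} \frac{\lambda(n)}{n^{3/4}} \Phi(2\pi ih\sqrt n)\, e\Big(2y\sqrt n-\frac18\Big) + O(h\sqrt Y). \]
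For $n \leq M$ we replace $\Phi$ by $1$, at a total cost of $O(hM^{3/4})$. Therefore
\begin{equation}\label{Rexp}
R(y) = \Re \sum_N D_N(y) + O(h\sqrt Y), \qquad D_N(y) = \sum_{N<n \leq 2N} b_n e(2y\sqrt n),
\end{equation}
where $N$ runs over $M,2M,4M,\ldots$. The coefficients $b_n$ depend on $h$ but not on $y$, and \eqref{DRS} gives
\begin{equation}\label{bn}
\sum_{N<n \leq 2N} |b_n|^2 \ll N^{-1/2}(1+h^2N)^{-2}.
\end{equation}

\begin{lemma}\label{R2}
We have $\displaystyle\int_Y^{2Y} R(y)^2 \dif y \ll YM^{-1/2}$.
\end{lemma}
\begin{proof} Take $h=Y^{-3/4}$ in \eqref{Rexp}. By Minkowski's inequality, Lemma~\ref{largesieve} and \eqref{bn}, the square root of the integral is
\[ \ll Y^{1/4} + \sum_N \big( Y^{1/2}N^{-1/4} + (1+h^2N)^{-1} \big) \ll Y^{1/2}M^{-1/4}. \qedhere \]
\end{proof}

The next lemma is an inequality of Hal\'asz--Montgomery type. We use a smooth majorant so that the diagonal carries no logarithm.

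\begin{lemma}\label{halasz}
If $\mathcal{E}$ is a measurable subset of an interval of length $\Delta$, then
\[ \int_{\mathcal{E}} |D_N(y)|^2 \dif y \ll \big(1+|\mathcal{E}|\Delta^{2/9}\big)(1+h^2N)^{-2}. \]
\end{lemma}
\begin{proof} Fix a smooth $w \geq 0$, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$, and put
\[ \mathcal{K}(u) = \sum_n w(n/N) e(2u\sqrt n). \]
For $|u| \leq 1$, we apply Poisson summation and integrate by parts. The zero frequency gives $O(N(1+|u|\sqrt N)^{-2})$, and the others give $O(1)$, which is no larger. For $|u|>1$, Lemma~\ref{vdc} with the pair $(2/9,11/18)$ and partial summation give $\mathcal{K}(u) \ll |u|^{2/9}\sqrt N$. Hence
\[ \sup_{y \in \mathcal{E}} \int_{\mathcal{E}} |\mathcal{K}(y-y')| \dif y' \ll \sqrt N \big(1+|\mathcal{E}|\Delta^{2/9}\big). \]
If $\int_{\mathcal{E}}|\psi|^2=1$, then Cauchy's inequality yields
\begin{align*}
\Big| \int_{\mathcal{E}} \psi(y) D_N(y) \dif y \Big|^2 & \leq \Big( \sum_{N<n \leq 2N} |b_n|^2 \Big) \int_{\mathcal{E}}\int_{\mathcal{E}} \psi(y)\overline{\psi(y')}\,\mathcal{K}(y-y') \dif y \dif y' \\
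& \ll \sqrt N \big(1+|\mathcal{E}|\Delta^{2/9}\big) \sum_{N<n \leq 2N} |b_n|^2.
\end{align*}
The lemma follows by duality and \eqref{bn}. \end{proof}

Let $\mathfrak{m}(W)$ be the measure of the set of $y \in [Y,2Y]$ with $|R(y)|>W$. In the following estimate, the logarithmic loss becomes bounded as $W$ approaches $Y^{1/6}$.

\begin{lemma}\label{largevalues}
Let $1 \leq W \leq Y^{1/6}$ and $\mathcal{L}=\log(2+YW^{-6})$. Then
\[ \mathfrak{m}(W) \ll \mathcal{L}^2W^{-2} + Y\mathcal{L}^{11}W^{-11}. \]
\end{lemma}
\begin{proof} Take $h=\delta W/\sqrt Y$, where $\delta>0$ is a constant so small that the error term in \eqref{Rexp} is at most $W/2$. By \eqref{bn}, we have $D_N(y) \ll N^{1/4}$. After decreasing $\delta$ if necessary, the terms with $N \leq \delta W^4$ therefore contribute at most $W/4$. So $|R(y)|>W$ implies
\[ \sum_{N>\delta W^4} |D_N(y)| \geq W/4. \]
Note also that
\[ \sum_{N>\delta W^4} (1+h^2N)^{-1} \ll \log\big(2+h^{-2}W^{-4}\big) \ll \mathcal{L}. \]

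Let $\mathcal{E}$ be the part of the set $\{|R|>W\}$ that lies in a given interval of length $\Delta$. Minkowski's inequality and Lemma~\ref{halasz} give
\[ W^2|\mathcal{E}| \ll \mathcal{L}^2\big(1+|\mathcal{E}|\Delta^{2/9}\big). \]
Choose $\Delta=\delta'(W/\mathcal{L})^9$, with a sufficiently small constant $\delta'>0$. The last term is then absorbed by the left-hand side, and $|\mathcal{E}| \ll \mathcal{L}^2W^{-2}$. It remains to cover $[Y,2Y]$ by at most $1+Y/\Delta$ such intervals. \end{proof}

\begin{lemma}\label{R8}
We have $\displaystyle\int_Y^{2Y} R(y)^8 \dif y \ll Y(\log Y)^{-4}$.
\end{lemma}
\begin{proof} Put $\gamma=1-8/(9\pi)$. Theorem~\ref{thmS} and the trivial bound $G(y) \ll M^{1/4}$ show that
\[ |R(y)| \leq W_1 \stackrel{\mathrm{def}}{=} CY^{1/6}(\log Y)^{-\gamma}. \]
Hence the integral equals $8\int_0^{W_1} W^7\mathfrak{m}(W) \dif W$.

Let $W_0=M^{1/24}$. Lemma~\ref{R2} gives $\mathfrak{m}(W) \ll YM^{-1/2}W^{-2}$, so the range $W \leq W_0$ contributes $O(YM^{-1/4})$. By Lemma~\ref{largevalues}, the rest contributes
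\begin{align*}
& \ll \int_0^{W_1} W^5 \log^2(2+YW^{-6}) \dif W + Y(\log Y)^{11}W_0^{-3} \\
& \ll Y(\log Y)^{-6\gamma}(\log\log Y)^2.
\end{align*}
Since $6\gamma=4.30\ldots$, the lemma follows. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm8}] We have $F^8=G^8+O(|G|^7|R|+R^8)$. By Cauchy's inequality, Lemma~\ref{momG} with $r=14$ and Lemma~\ref{R2},
\[ \int_Y^{2Y} |G(y)|^7|R(y)| \dif y \ll YM^{-1/4}. \]
Lemma~\ref{momG} with $r=8$ and Lemma~\ref{R8} now give
\[ \int_{Y^2}^{4Y^2} S(x)^8 \dif x = 2\int_Y^{2Y} y^5F(y)^8 \dif y = c_8 \int_{Y^2}^{4Y^2} x^2 \dif x + O\Big(\frac{Y^6}{(\log Y)^4}\Big). \]
Sum this over $Y=2^{-j}\sqrt X$, $j \geq 1$, for as long as $Y \geq X^{1/4}$. The remaining range $x \ll \sqrt X$ contributes $O(X^2)$ by Theorem~\ref{thmS}. \end{proof}

\section{Notes}

We have not lowered the exponent $1/3$, and the proof shows where the difficulty lies. By Lemma~\ref{partition}, Lemma~\ref{sigma1} and \eqref{block}, the sum \eqref{dual} is $O(N\exp(-\frac15\sqrt{\log N}))$ apart from the terms $n=mp$ with $m \leq \exp(\sqrt{\log N})$. To go further one needs cancellation in
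\[ \sum_{N<p \leq 2N} \lambda(p) e(2\sqrt{px}), \qquad N \approx x^{1/3}. \]
Multiplicativity alone cannot supply this. Indeed, Proposition~\ref{expsum} is best possible under (i), since the values $a(p)$ for $N<p \leq 2N$ may be chosen to cancel the phase.

Any $\gamma>0$ in \eqref{shape}, inserted in Lemma~\ref{R8}, gives the asymptotic formula of Theorem~\ref{thm8} with a weaker error term. The formula itself therefore rests on Lemma~\ref{largevalues}, and Theorem~\ref{thmS} supplies the size of the error.

No higher moment can be reached without a power saving for $S(x)$. By Lemma~\ref{shiu}, a value $|S(x)|=V \geq x^{1/4}$ persists, up to a factor of $2$, on an interval of length $\gg V$. A bound $\int_1^X |S(x)|^r \dif x \ll X^{1+r/4}$ thus implies $S(x) \ll x^{(r+4)/(4r+4)}$, and this exponent is below $1/3$ as soon as $r>8$.

Finally, Theorem~\ref{thmA} allows any conductor, and the result of \cite{Th} used in Lemma~\ref{satotate} holds for all newforms of even weight and trivial character without complex multiplication. Theorem~\ref{thmS} therefore holds for these forms too, and in particular for the normalized coefficients of every elliptic curve over $\mathbb{Q}$ without complex multiplication.

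\begin{thebibliography}{99}

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem{BBK} M. Bordignon, C. Bortolotto and B. Kerr, \emph{Weyl sums with multiplicative coefficients and joint equidistribution}, arXiv:2303.03768.

\bibitem{Ca} Y. Cai, \emph{On the third and fourth power moments of Fourier coefficients of cusp forms}, Acta Math. Sinica (N.S.) \textbf{13} (1997), 443--452.

\bibitem{CN} K. Chandrasekharan and R. Narasimhan, \emph{Functional equations with multiple gamma factors and the average order of arithmetical functions}, Ann. of Math. (2) \textbf{76} (1962), 93--136.

\bibitem{CM} J. Cogdell and P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, Int. Math. Res. Not. (2004), no. 31, 1561--1617.

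\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Summation formulae for coefficients of $L$-functions}, Canad. J. Math. \textbf{57} (2005), 494--505.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{HI} J. L. Hafner and A. Ivi\'c, \emph{On sums of Fourier coefficients of cusp forms}, Enseign. Math. (2) \textbf{35} (1989), 375--382.

\bibitem{HB} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. \textbf{60} (1992), 389--415.

\bibitem{HMQ} R. Holowinsky, R. Munshi and Z. Qi, \emph{Beyond the Weyl barrier for $\mathrm{GL}(2)$ exponential sums}, arXiv:2104.05157.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

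\bibitem{Iv} A. Ivi\'c, \emph{Large values of certain number-theoretic error terms}, Acta Arith. \textbf{56} (1990), 135--159.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{Ju} M. Jutila, \emph{Lectures on a Method in the Theory of Exponential Sums}, Tata Institute of Fundamental Research, 1987.

\bibitem{MV1} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 1--116.

\bibitem{Ra} R. A. Rankin, \emph{Sums of cusp form coefficients}, Automorphic Forms and Analytic Number Theory (Montreal, 1989), Univ. Montr\'eal, 1990, 115--121.

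\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{TW} H. Tang and J. Wu, \emph{Fourier coefficients of symmetric power $L$-functions}, J. Number Theory \textbf{167} (2016), 147--160.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, Cambridge University Press, 1995.

\bibitem{Th} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. \textbf{8} (2021), Paper No. 4.

\bibitem{Wa} A. Walfisz, \emph{\"Uber die Koeffizientensummen einiger Modulformen}, Math. Ann. \textbf{108} (1933), 75--90.

\bibitem{Wu} J. Wu, \emph{Power sums of Hecke eigenvalues and application}, Acta Arith. \textbf{137} (2009), 333--344.

\bibitem{Zhai} W. Zhai, \emph{On higher-power moments of $\Delta(x)$ (II)}, Acta Arith. \textbf{114} (2004), 35--54.

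\bibitem{Zh} L. Zhao, \emph{Oscillations of Hecke eigenvalues at primes}, Rev. Mat. Iberoam. \textbf{22} (2006), 323--337.

\end{thebibliography}

\end{document}
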